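\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\QED}{\hfill{\it Q.E.D.}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\bf Characteristics Design under Arbitrary Ownership:\\
\Large Existence, Uniqueness, and Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{miyashita} proves that a Cournot oligopoly of independent firms that design their own products always has an equilibrium, and lists its equilibria.
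This paper allows an arbitrary network of common ownership.
A pure equilibrium exists for all parameter values if and only if the ownership weights satisfy a cycle condition, which every symmetric network meets.
Under that condition, if the number of characteristics exceeds a suitably defined rank of the network, all stable equilibria have the same outputs.
These outputs solve a convex program, and profit-seeking adjustment reaches them from almost every starting point.
The bound on the number of characteristics is sharp, and it always holds for independent firms.
When common owners are few, we obtain the product-differentiation equilibrium in closed form, with an exact existence condition and without any symmetry.
We also extend Miyashita's welfare comparison with monopoly to that equilibrium, and give a condition under which monopoly outperforms every pure or mixed equilibrium.
\end{abstract}

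\section{Introduction}

Firms with shareholders in common have two ways to stay out of each other's way: they can produce less, or they can make their products less alike.
Both choices depend on who owns whom.
Does a market in which firms make both choices have an equilibrium?
If it has many, which one should be expected?
And would society be better served by a monopolist?

This paper studies these questions in the model of \citet{miyashita}, where each firm chooses a quantity and a unit vector of product characteristics.
For independent firms, his Theorem~1 shows that there is always an equilibrium with product differentiation, product concentration, or dominant-firm polarization.
It also shows that his list of equilibria is complete, but it does not choose among them.
His Theorem~2 compares the differentiation equilibrium with monopoly.
He formulates the game for a general ownership matrix as well, but solves only for the differentiation equilibrium, and only when all firms put one and the same weight on every rival.
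We drop that restriction and obtain four results.

First, Theorem~\ref{thm_exist} determines how far existence extends.
Let $\kappa_{ij}$ be the weight of firm $j$'s profit in firm $i$'s objective.
A pure equilibrium exists for all demand and cost parameters if and only if the product of the numbers $1+\kappa_{ij}$ around each triangle of firms is the same in both directions.
We call such ownership \emph{reciprocal}.
For a fixed number of firms, the departure from reciprocity that existence can tolerate is of the same order as the consumer's weight on common characteristics, when that weight is small.

Second, Theorem~\ref{thm_stable} strengthens existence to uniqueness of the stable output profile and almost-global convergence.
It applies to every reciprocal structure, provided that the number of common characteristics exceeds what we call the \emph{ownership rank}.
Proposition~\ref{prop_sharp} shows that this bound cannot be lowered.
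The theorem is new even for independent firms.
There it selects, at each parameter value, one of the three patterns in Miyashita's Theorem~1, and shows that all other equilibria are unstable.

Third, Theorem~\ref{thm_diff} treats markets in which the overlap comes from a few diversified investors, whether or not ownership is reciprocal.
It gives the differentiation equilibrium explicitly, characterizes when it exists, and shows that for holdings in general position there is no other equilibrium of high rank.
With no common owners, it recovers Miyashita's classification.
In this equilibrium, common characteristics are supplied exactly at the consumer's ideal level, so the shortfall that he finds under uniform ownership disappears.

Fourth, Theorem~\ref{thm_welfare} extends his comparison with monopoly to heterogeneous ownership, and gives a bound that covers all pure and mixed equilibria.
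For independent firms, Proposition~\ref{prop_base} gives an exact comparison for every pure equilibrium and all parameter values.

Two limits should be stated.
Under general ownership, we describe the unstable equilibria of rank two or more only through the equilibrium conditions of Lemma~\ref{lem_eq}, except where Theorem~\ref{thm_diff} applies.
We also make no claim about dynamics under non-reciprocal ownership.

\paragraph{Related Literature.}
The demand system is due to \citet{pellegrino}, and \citet{ederer} add common ownership with characteristics held fixed.
Besides \citet{miyashita}, characteristics are endogenous in the duopoly of \citet{voelkening} and in the price-setting model of \citet{rodrigues}.
Both of these study two-stage games, whereas we keep Miyashita's simultaneous timing.

Reciprocity is Kolmogorov's cycle criterion, and it makes the game a weighted potential game \citep{monderer}.
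\citet{bramoulle} use potentials to study stability in network games, and \citet{bayer} relate cycle conditions to quadratic potentials in directed networks.
That reciprocity suffices for existence is therefore to be expected.
The content of Theorem~\ref{thm_exist} lies in the converse and in the tolerance bounds.
Converses in the same spirit are proved by \citet{gopalakrishnan} for cost sharing and by \citet{kleer} for coordination games.

Our potential resembles the factorized semidefinite programs of \citet{burer}.
From that literature we take the idea that a rank-deficient second-order critical point is globally optimal; see \citet{boumal}.
We adapt it so that the required dimension is governed by the ownership rank rather than by the number of firms.
The example behind Proposition~\ref{prop_sharp} adapts a construction of \citet{ocarroll}, and Proposition~\ref{prop_large} adapts the coherence argument of \citet{saunderson}.
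The argument that gradient dynamics avoid saddle points is standard \citep{panageas}, although we must also deal with the kink in payoffs at zero output.

\paragraph{Organization.}
Section~\ref{sec_model} sets out the game and its benchmarks.
Section~\ref{sec_eq} contains the results on equilibrium, and Section~\ref{sec_welfare} those on welfare.
Proofs are collected in the appendix.

\section{Model}\label{sec_model}

The model is that of \citet[Section~6.2]{miyashita}.
We write $\|\cdot\|$ for the Euclidean norm, $e_i$ for the coordinate vectors, $\1$ for the vector of ones, $J=\1\1^\top$, and $\circ$ for the entrywise product.
The notation $X\succeq0$ means that the symmetric matrix $X$ is positive semidefinite.

\subsection{Products, Profits, and Ownership}

There are $n\ge2$ firms and $m\ge2$ common characteristics.
Firm $i$ chooses an output $q_i\ge0$ and a unit vector $a_i\in\R^m$.
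Payoffs depend on this choice only through $v_i=q_ia_i$.
A \emph{profile} is thus an $n\times m$ matrix $V$ with rows $v_i^\top$.
We denote by $q$ its vector of row norms and by $x=\sum_iv_i$ its aggregate characteristics.

The parameters are the consumer's weight $\alpha>0$ on common characteristics, the ideal vector $\beta\in\R^m$ with $\|\beta\|=1$, and the standalone values $\gamma\gg0$.
Profits and total surplus are
\[
\Pi_i=\alpha v_i^\top(\beta-x)+\gamma_iq_i-q_i^2,\qquad
\Omega=\alpha\Bigl(\beta^\top x-\frac{\|x\|^2}{2}\Bigr)+\gamma^\top q-\frac{\|q\|^2}{2}.
\]

An \emph{ownership structure} is a nonnegative matrix $K=[\kappa_{ij}]$ with unit diagonal and $K+K^\top\succeq0$.
Independent firms correspond to $K=I$.
Put $M=[\mu_{ij}]=J+K$.
Since $\kappa_{ij}+\kappa_{ji}\le2$, we have $1\le\mu_{ij}\le3$.
Firm $i$ maximizes $\tilde\Pi_i=\sum_j\kappa_{ij}\Pi_j$, which, up to terms not involving $v_i$, equals
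\begin{equation}\label{payoff}
\alpha v_i^\top z_i+\gamma_iq_i-(1+\alpha)q_i^2,\qquad\text{where}\quad z_i=\beta-\sum_{j\ne i}\mu_{ij}v_j .
\end{equation}
An \emph{equilibrium} is a pure Nash equilibrium unless we say otherwise.

A profile exhibits \emph{concentration} if $a_i=\beta$ for all $i$.
It exhibits \emph{dominant-firm polarization} if the firm with the largest $\gamma_i$ chooses $\beta$ and all others choose $-\beta$.

\subsection{Benchmarks}

Let $R(\gamma)=\sum_i\gamma_i$ and $r(\gamma)=2\max_i\gamma_i-R(\gamma)$, and put
\[
\delta=\max\{0,\ 1-R(\gamma),\ r(\gamma)-1\}.
\]
We use the following facts from \citet[Lemma~1 and Propositions~1--2]{miyashita}.
\begin{itemize}
\item Outputs $q$ can generate the aggregate $x$ if and only if $r(q)\le\|x\|\le R(q)$.
\item The maximizers of $\Omega$ have $q=\gamma$ and $x=\beta$ if $\delta=0$.
They exhibit concentration if $R(\gamma)<1$, and dominant-firm polarization if $r(\gamma)>1$.
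In all cases, $\|x-\beta\|=\delta/(1+n\alpha)$ and $|q_i-\gamma_i|=\alpha\delta/(1+n\alpha)$.
\item A monopolist, who maximizes $\sum_i\Pi_i$, generates three quarters of the maximal surplus.
\end{itemize}
Welfare under monopoly is therefore
\begin{equation}\label{mono}
\Omega^\ddagger=\frac38\Bigl(\alpha+\|\gamma\|^2-\frac{\alpha\delta^2}{1+n\alpha}\Bigr).
\end{equation}

\section{Cournot Oligopoly under Arbitrary Ownership}\label{sec_eq}

Define
\[
b=2(1+\alpha),\qquad B=2I+\alpha M,\qquad N=B^{-1},\qquad S(q)=B-\Diag(\gamma_i/q_i).
\]
The diagonal entries of $B$ equal $b$.
Since $y^\top By\ge2\|y\|^2$ for all $y$, the inverse $N$ exists and has operator norm at most $1/2$.
The first lemma puts Miyashita's best-response conditions in matrix form.

\begin{lemma}\label{lem_eq}
A profile $V$ is an equilibrium if and only if
\begin{equation}\label{eqcond}
bq\ge\gamma\qquad\text{and}\qquad S(q)V=\alpha\1\beta^\top .
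\end{equation}
The equilibria of rank one are the profiles with $a_i=\sigma_i\beta$ and $q=\sigma\circ N(\alpha\1+\sigma\circ\gamma)$, where $\sigma\in\{-1,1\}^n$ is any sign vector for which $bq\ge\gamma$.
\end{lemma}

\subsection{Existence of Equilibrium}

We measure the asymmetry of ownership by
\[
\Delta(K)=\max_{i,j,k}\ \frac{\mu_{ij}\mu_{jk}\mu_{ki}}{\mu_{ji}\mu_{kj}\mu_{ik}}-1\ \ge0,
\]
and call $K$ \emph{reciprocal} if $\Delta(K)=0$.
Let $w_i=\mu_{1i}/\mu_{i1}$ and $W=\Diag(w)$.
The ratio $w_j\mu_{ji}/(w_i\mu_{ij})$ is one of those in the definition of $\Delta(K)$, so $K$ is reciprocal exactly when $WM$ is symmetric.
Every symmetric structure is reciprocal, and so is every duopoly.

\begin{theorem}\label{thm_exist}
An equilibrium exists for all $(\alpha,\gamma)$ if and only if $K$ is reciprocal.
More precisely:
\begin{enumerate}[\rm i).]
\item For each $\alpha$ and $n$ there is $\bar\Delta>0$ such that, if $\Delta(K)\le\bar\Delta$, an equilibrium exists for every $\gamma$.
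When $\alpha\le1/(60n)$, one can take $\bar\Delta=\alpha/60$.
\item If $\Delta(K)\ge1600\,n\alpha$, there is a nonempty open set of $\gamma$ for which no equilibrium exists.
\end{enumerate}
\end{theorem}

For fixed $n$ and small $\alpha$, the critical degree of asymmetry is thus of order $\alpha$.
We have not optimized the constants or their dependence on $n$.

If some firm has no ownership links, reciprocity reduces to symmetry of $K$.
A single pair with $\kappa_{ij}\ne\kappa_{ji}$ is then enough to destroy existence for some parameters.
The reason is that each firm in a triangle may be mainly concerned to oppose the next one, and an odd cycle cannot satisfy them all.
Additional characteristics do not help.
When the asymmetry is strong, the failure occurs at every $\alpha$.

\begin{example}
Let $n=3$ and $\kappa_{12}=\kappa_{23}=\kappa_{31}=1$, with no other links.
For any $\alpha$, no equilibrium exists when $\gamma=s\1$ and $s$ is large.

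Otherwise, a limit point of $V/s$ would satisfy \eqref{eqcond} with $\beta=0$ and $\gamma=\1$.
The two cyclic products of off-diagonal entries of $S(q)$ differ, so $\rank S(q)\ge2$ and the limit profile lies on a line.
The three firms cannot all point the same way, so by symmetry we may take the signs to be $(+,+,-)$.
Then
\[
\|z_1\|=q_3-2q_2,\qquad\|z_2\|=2q_3-q_1,\qquad\|z_3\|=2q_1+q_2,\qquad bq_i=1+\alpha\|z_i\|.
\]
If $q_1\ge q_3$, then $\|z_3\|>\|z_1\|$, which is contradictory.
Hence $\|z_2\|>q_3>\|z_1\|$, and so $q_2>q_1$.
Since $q_3\ge2q_2$, this gives $\|z_2\|>3q_2>\|z_3\|$, and so $q_2>q_3$, a contradiction.
\end{example}

\begin{remark}\label{rem_mixed}
A mixed equilibrium exists for every $K$.
For $s\in[-1,1]^n$, put $y=N(\alpha\1+s\circ\gamma)$ and $\bar z_i=1-\sum_{j\ne i}\mu_{ij}y_j$.
Kakutani's theorem gives an $s$ with $s_i\bar z_i=|\bar z_i|$ for all $i$.
Let firm $i$ produce $(\gamma_i+\alpha|\bar z_i|)/b$ and choose $\pm\beta$ with probabilities $(1\pm s_i)/2$.
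Then $\E v_i=y_i\beta$, and every firm is best responding.
\end{remark}

\subsection{Stable Equilibrium}

Suppose that firms move in the direction of higher payoff:
\begin{equation}\label{dyn}
\dot v_i=\nabla_{v_i}\tilde\Pi_i,\qquad\text{that is,}\qquad\dot V=\alpha\1\beta^\top-S(q)V\quad\text{on }\{q\gg0\}.
\end{equation}
An equilibrium is \emph{stable} if it is Lyapunov stable under \eqref{dyn}.\footnote{Asymptotic stability would be too much to ask, because rotations about $\beta$ map equilibria to equilibria.}
When $K$ is reciprocal, the function
\[
P(V)=\sum_iw_i\bigl(\alpha\beta^\top v_i+\gamma_iq_i\bigr)-\frac12\tr(V^\top WBV)
\]
is a weighted potential, meaning that $P-w_i\tilde\Pi_i$ does not depend on $v_i$.
It is not concave.
Whether it can have local maxima that are not global depends on the \emph{ownership rank}
\[
\rho(K)=\min\bigl\{\rank[\,K-D,\ \1\,]:D\text{ is diagonal}\bigr\}.
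\]
This rank is one for independent firms and for uniform weights.
It never exceeds $n-1$.\footnote{Take $u$ with nonzero entries and $u^\top\1=0$, and set $D_{jj}=(u^\top K)_j/u_j$. Then $u^\top[K-D,\1]=0$.}

Consider the following program, which is convex because each $-\gamma_i/q_i$ is concave:
\begin{equation}\label{program}
\min_{q\gg0,\ s\in\R}\ \sum_iw_i\gamma_iq_i+s\qquad\text{subject to}\qquad
\begin{bmatrix}s&-\alpha w^\top\\-\alpha w&WS(q)\end{bmatrix}\succeq0 .
\end{equation}

\begin{theorem}\label{thm_stable}
Let $K$ be reciprocal and $m>\rho(K)$.
For all $(\alpha,\gamma)$, program \eqref{program} has a unique solution $(q^*,s^*)$, and a stable equilibrium exists.
Moreover:
\begin{enumerate}[\rm i).]
\item For an equilibrium $V$, the following are equivalent: $V$ is stable; $WS(q)\succeq0$; $q=q^*$; $V$ maximizes $P$.
\item From Lebesgue-almost every initial profile, the solution of \eqref{dyn} exists for all $t\ge0$ and converges to a stable equilibrium.
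\item If $K$ is symmetric, all stable equilibria have the same $x$, which is a multiple of $\beta$, and the same welfare.
\end{enumerate}
\end{theorem}

The inequality in \eqref{eqcond} says that $WS(q)$ has a nonnegative diagonal.
Stability strengthens this to positive semidefiniteness, and that alone determines all outputs.
For uniform weights, the selection is explicit.

\begin{corollary}\label{cor_uniform}
Let $\kappa_{ij}=\kappa\in[0,1]$ for all $i\ne j$, and put $\bar c=\frac{2+\alpha(1-\kappa)}{1+\kappa}$.
Theorem~\ref{thm_stable} applies for every $m\ge2$.
If $r(\gamma)\le\bar c\le R(\gamma)$, the stable equilibria are the profiles with $x=\frac{\beta}{1+\kappa}$ and $q=\frac{\gamma}{2+\alpha(1-\kappa)}$.
Otherwise the stable equilibrium is unique, and it exhibits concentration if $R(\gamma)<\bar c$ and dominant-firm polarization if $r(\gamma)>\bar c$.
\end{corollary}

At $\kappa=0$, these are the three patterns in Theorem~1 of \citet{miyashita}.
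In particular, whenever his differentiation equilibrium exists, every equilibrium with different outputs is unstable.
The next result shows that the condition $m>\rho(K)$ cannot be weakened to $m\ge\rho(K)$ in any dimension.

\begin{proposition}\label{prop_sharp}
For every $m\ge2$ and $\alpha>0$, there is a market with $2m-1$ firms and a symmetric $K$ with $\rho(K)=m$ that has two stable equilibria with different outputs.
\end{proposition}

\subsection{Equilibrium with Few Common Owners}

We say that $K$ has \emph{$\ell$ common owners} if
\begin{equation}\label{factor}
K=\Diag(d)+\tilde UU^\top,\qquad d\in[0,1]^n,\quad U,\tilde U\in\R^{n\times\ell}.
\end{equation}
Write $u_i^\top$ and $\tilde u_i^\top$ for the rows of $U$ and $\tilde U$.
To interpret \eqref{factor}, let $u_i$ list the stakes of $\ell$ diversified investors in firm $i$, and let every other shareholder hold only one firm.
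If $H_i$ is the sum of all squared stakes in firm $i$, the profit weights used by \citet{ederer} are $\kappa_{ij}=u_i^\top u_j/H_i$ for $j\ne i$.
Then $\tilde u_i=u_i/H_i$, and $d_i=1-\|u_i\|^2/H_i$ measures the influence of undiversified shareholders.
Such a structure need not be reciprocal.

Put $g_i=\gamma_i/(2+\alpha d_i)$, and consider the profiles with
\begin{equation}\label{PD}
q=g,\qquad x=\beta,\qquad U^\top V=0.
\end{equation}
The last equation says that the characteristics in each common owner's portfolio cancel out.

\begin{theorem}\label{thm_diff}
Let $K$ have $\ell$ common owners, and let $m\ge\ell+2$.
\begin{enumerate}[\rm i).]
\item Every profile satisfying \eqref{PD} is an equilibrium.
Such a profile exists if and only if
\begin{equation}\label{hull}
g\circ g\in\conv\bigl\{y\circ y:\ y\in\R^n,\ \1^\top y=1,\ U^\top y=0\bigr\}.
\end{equation}
\item If any $\ell+1$ of the vectors $(1,\tilde u_i)$ are linearly independent, every equilibrium of rank greater than $\ell+1$ satisfies \eqref{PD}.
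\item If $\tilde U=U$ and \eqref{hull} holds, the stable equilibria are exactly the profiles satisfying \eqref{PD}.
\end{enumerate}
\end{theorem}

When $\ell=0$, condition \eqref{hull} is equivalent to $r(\gamma)\le2+\alpha\le R(\gamma)$.
Parts (i) and (ii), together with Lemma~\ref{lem_eq}, then give Miyashita's complete list of equilibria.
For general $\ell$, the condition holds when no firm carries too much weight.

\begin{proposition}\label{prop_large}
Suppose that $T=\Diag(g)[\1,U]$ has full column rank.
Condition \eqref{hull} holds if the diagonal entries of $T(T^\top T)^{-1}T^\top$ are at most $1/3$ and the entries of $T(T^\top T)^{-1}e_1$ are at most $1/\sqrt2$ in absolute value.
\end{proposition}

If the rows of $T$ are bounded and the smallest eigenvalue of $T^\top T/n$ is bounded away from zero, all these entries are $O(1/n)$.
The equilibrium \eqref{PD} then exists in all large markets, however asymmetric the weights.
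The eigenvalue condition requires stakes to vary across firms.
Uniform ownership, where $U=\sqrt\kappa\,\1$, is the opposite case: there $U^\top V=0$ is incompatible with $x=\beta$.

\begin{example}\label{ex_hub}
Let the firms in a hub $\mathcal H$ put weight $\kappa\in(0,1]$ on one another, and let the remaining firms, forming a set $\mathcal P$, be independent.
Then $\ell=1$, and $U=\tilde U$ is $\sqrt\kappa$ times the indicator of $\mathcal H$.
The equilibrium \eqref{PD} exists if and only if $r(\gamma_{\mathcal H})\le0$ and $r(\gamma_{\mathcal P})\le2+\alpha\le R(\gamma_{\mathcal P})$.
For $m\ge3$, it is then reached from almost every initial profile.
Hub firms offset one another and expand to $\gamma_i/(2+\alpha(1-\kappa))$, while the other firms supply $\beta$.
\end{example}

\section{Welfare Implications}\label{sec_welfare}

\subsection{Comparison with Monopoly}

In the equilibrium \eqref{PD}, welfare equals $\alpha/2+\sum_i(\gamma_ig_i-g_i^2/2)$, which is strictly decreasing in every $d_i$.
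As long as this equilibrium exists, greater influence of the common owners over any firm therefore raises its welfare.
The next theorem compares it with monopoly, and also bounds welfare in every other equilibrium.
Mixed strategies are assumed to have finite second moments.

\begin{theorem}\label{thm_welfare}
The following hold for all $(\alpha,\gamma)$.
\begin{enumerate}[\rm i).]
\item An equilibrium satisfying \eqref{PD} has $\Omega<\Omega^\ddagger$ if and only if
\[
\sum_i\frac{d_i(4+3\alpha d_i)}{(2+\alpha d_i)^2}\,\gamma_i^2>1+\frac{3\delta^2}{1+n\alpha}.
\]
\item Let $K$ be any ownership structure, and let $d\ge0$ satisfy $\frac12(K+K^\top)\succeq\Diag(d)$.
Every pure or mixed equilibrium has $\E\,\Omega<\Omega^\ddagger$ if
\begin{equation}\label{allcond}
\sum_i\frac{2d_i}{3+\alpha d_i}\,\gamma_i^2>1+\frac{2\delta^2}{1+n\alpha}.
\end{equation}
\end{enumerate}
\end{theorem}

With $d=\1$ and $\delta=0$, the condition in part (i) reads $\|\gamma\|>(2+\alpha)/\sqrt{4+3\alpha}$, as in Theorem~2 of \citet{miyashita}.
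Part (ii) requires neither reciprocity nor a selection among equilibria.
By Remark~\ref{rem_mixed}, it has content even when no pure equilibrium exists.
Example~\ref{ex_tight} below shows that the constant $1$ on the right of \eqref{allcond} cannot be lowered.

\subsection{Comparison Across Equilibria}

For independent firms, Theorems~3 and~4 of \citet{miyashita} give sufficient conditions for further welfare rankings.
A direct computation makes all such comparisons exact.
Let $c=2+\alpha$ and
\[
\psi(\zeta)=2(1+\alpha)c\,\zeta-\bigl(c(4+3\alpha)+n\alpha(3+2\alpha)\bigr)\zeta^2 .
\]

\begin{proposition}\label{prop_base}
Let $K=I$.
Every equilibrium has $x=(1-\zeta)\beta$, where $\zeta=0$ if its rank is at least two, and $\zeta=(c-\sigma^\top\gamma)/(c+n\alpha)$ if $a_i=\sigma_i\beta$ for all $i$.
Equilibria are ranked in welfare by $\psi(\zeta)$, and $\Omega<\Omega^\ddagger$ if and only if
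\[
(4+3\alpha)\|\gamma\|^2>c^2\Bigl(1+\frac{3\delta^2}{1+n\alpha}\Bigr)+4\psi(\zeta).
\]
The same holds with both inequalities reversed.
\end{proposition}

Since $\psi(\zeta)>0$ for small $\zeta>0$, differentiation need not be the best equilibrium.

\begin{example}\label{ex_tight}
Let $K=I$, $n=5$, $\gamma_1=s>1/2$, and $\gamma_2=\dots=\gamma_5=(3+2s)/8$.
Choose $s$ so that $\|\gamma\|^2$ takes any given value in $(5/4,3/2)$.
Then $\delta=0$.
Take $\sigma=(-1,1,1,1,1)$, so that $\sigma^\top\gamma=3/2$.
As $\alpha\to0$, we have $\zeta\to1/4$ and $\psi(\zeta)\to1/2$.
The condition $bq\ge\gamma$ reduces to $s\ge b\zeta$, so for small $\alpha$ this polarized profile is an equilibrium, and so is the differentiated one.

Because $4<4\|\gamma\|^2<6$, polarization is then strictly better than monopoly, which is strictly better than differentiation.
The left side of \eqref{allcond} with $d=\1$ tends to $2\|\gamma\|^2/3$, which can be arbitrarily close to one.
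By Corollary~\ref{cor_uniform}, however, the polarized equilibrium is unstable.
\end{example}

\appendix

\section{Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem_eq}}

Maximize \eqref{payoff} first over $a_i$ and then over $q_i$.
The best responses are the pairs with $\|z_i\|a_i=z_i$ and $bq_i=\gamma_i+\alpha\|z_i\|$.
Equivalently, $bq_i\ge\gamma_i$ and $(bq_i-\gamma_i)a_i=\alpha z_i$.
These are the $i$-th rows of \eqref{eqcond}.

By \eqref{eqcond}, $\beta$ lies in the row space of $V$.
An equilibrium of rank one therefore has $a_i=\sigma_i\beta$, and for such a profile the equation in \eqref{eqcond} reads $B(\sigma\circ q)=\alpha\1+\sigma\circ\gamma$. \QED

\subsection*{Proof of Theorem~\ref{thm_exist}}

The first sentence of the theorem follows from (i) and (ii).
Write $\Delta=\Delta(K)$ and $\tau_i=N_{ii}-1/b$.
The equation in \eqref{eqcond} is equivalent to $q_ia_i=\alpha(N\1)_i\beta+\sum_jN_{ij}\gamma_ja_j$ for all $i$.
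Setting $\lambda_i=q_i-N_{ii}\gamma_i$, we see that unit vectors $a_1,\dots,a_n$ belong to an equilibrium if and only if there are numbers $\lambda_i$ with
\begin{equation}\label{reduced}
\alpha(N\1)_i\beta+\sum_{j\ne i}N_{ij}\gamma_ja_j=\lambda_ia_i,\qquad\lambda_i\ge-\tau_i\gamma_i,\qquad i=1,\dots,n.
\end{equation}
Let $M_0=M-2I$, which has zero diagonal, and let $L=M_0NM_0$.
From $bN=I-\alpha M_0N=I-\alpha NM_0$ we obtain
\begin{equation}\label{expand}
N=\frac1bI-\frac{\alpha}{b^2}M_0+\frac{\alpha^2}{b^2}L,\qquad\tau_i=\frac{\alpha^2}{b^2}L_{ii}.
\end{equation}

\medskip
(i).
Let $\hat N=W^{-1}N^\top W$.
We first show that an equilibrium exists for every $\gamma$ if
\begin{equation}\label{suff}
\sum_j|N_{ij}-\hat N_{ij}|\le\tau_i\qquad\text{for all }i.
\end{equation}
Relabel the firms, each keeping its weight $w_i$, so that $\gamma_1\le\dots\le\gamma_n$.
Let $\sigma\in\{-1,1\}^n$ maximize
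\[
\sum_iw_i\gamma_i\sigma_i\Bigl(\alpha(N\1)_i+\sum_{j>i}N_{ij}\gamma_j\sigma_j\Bigr).
\]
Reversing $\sigma_i$ cannot raise this sum, so
\[
\sigma_i\Bigl(\alpha(N\1)_i+\sum_{j>i}N_{ij}\gamma_j\sigma_j+\sum_{j<i}\hat N_{ij}\gamma_j\sigma_j\Bigr)\ge0.
\]
With $a_j=\sigma_j\beta$, the equation in \eqref{reduced} therefore holds with
\[
\lambda_i\ge-\sum_{j<i}|N_{ij}-\hat N_{ij}|\gamma_j\ge-\tau_i\gamma_i,
\]
as required.

Suppose next that $K$ is reciprocal.
The eigenvalues of $B$ have positive real parts, and $B$ is similar to the symmetric matrix $W^{1/2}BW^{-1/2}$.
Hence $WB$ is symmetric and positive definite, and $\hat N=N$.
Since $e_i$ is not an eigenvector of $WB$, the Cauchy--Schwarz inequality gives
\[
bN_{ii}=(WB)_{ii}\bigl((WB)^{-1}\bigr)_{ii}>1.
\]
Thus \eqref{suff} holds strictly wherever $\Delta=0$.
The set of ownership structures is compact, and $\Delta$ and both sides of \eqref{suff} are continuous on it.
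So \eqref{suff} holds on $\{\Delta\le\bar\Delta\}$ for some $\bar\Delta>0$.

Finally, let $\alpha\le1/(60n)$ and $\Delta\le\alpha/60$.
Write $\|\cdot\|_\infty$ for the maximal absolute row sum.
Put $\hat M_0=W^{-1}M_0^\top W$, so that $\hat N=(bI+\alpha\hat M_0)^{-1}$.
We have $\|M_0\|_\infty\le3(n-1)$ and $\|\hat M_0-M_0\|_\infty\le3(n-1)\Delta$.
The Neumann series gives $\|N\|_\infty,\|\hat N\|_\infty\le1$, and hence
\[
\|N-\hat N\|_\infty=\alpha\|N(\hat M_0-M_0)\hat N\|_\infty\le\frac{\alpha^2(n-1)}{20}.
\]
On the other hand,
\[
bL_{ii}=(M_0^2)_{ii}-\alpha(M_0^2NM_0)_{ii}\ge(n-1)-27\alpha(n-1)^2\ge\frac{n-1}{2}.
\]
As $b^3<10$, \eqref{expand} yields $\tau_i\ge\alpha^2(n-1)/20$, which proves \eqref{suff}.

\medskip
(ii).
Let the triple $(1,2,3)$ attain the maximum in $\Delta$, and read its indices modulo three.
Put $\theta=(1+\Delta)^{1/3}\in(1,3]$.
Since $\mu_{12}\mu_{23}\mu_{31}=\theta^3\mu_{13}\mu_{21}\mu_{32}$, there are positive numbers $\bar\gamma_1,\bar\gamma_2,\bar\gamma_3$ with
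\[
\mu_{i,i+1}\bar\gamma_{i+1}=\theta\mu_{i,i+2}\bar\gamma_{i+2},\qquad i=1,2,3.
\]
Their ratios are at most $9$, so we may scale them to lie in $[1,9]$.
The bound on the operator norm of $N$ gives $|L_{ij}|\le9n/2$.
Also, $\theta-1=\Delta/(\theta^2+\theta+1)\ge\Delta/13$.
By \eqref{expand},
\begin{equation}\label{cycle}
-N_{i,i+1}\bar\gamma_{i+1}-|N_{i,i+2}|\bar\gamma_{i+2}-|\tau_i|\bar\gamma_i
\ \ge\ \frac{\alpha}{b^2}\Bigl(\frac{\Delta}{13}-\frac{243}{2}n\alpha\Bigr)>0 .
\end{equation}

Suppose that an equilibrium exists at $\gamma=(s\bar\gamma_1,s\bar\gamma_2,s\bar\gamma_3,1,\dots,1)$ for arbitrarily large $s$.
Divide \eqref{reduced} by $s$, and pass to a subsequence along which the $a_i$ converge.
In the limit,
\begin{equation}\label{limit}
N_{i,i+1}\bar\gamma_{i+1}a_{i+1}+N_{i,i+2}\bar\gamma_{i+2}a_{i+2}-\bar\lambda_ia_i=0,\qquad\bar\lambda_i\ge-\tau_i\bar\gamma_i,\qquad i=1,2,3.
\end{equation}
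Let $C$ be the $3\times3$ coefficient matrix of these equations.
By \eqref{cycle}, $|C_{12}C_{23}C_{31}|>|C_{13}C_{21}C_{32}|$.
These two products coincide in any matrix of rank at most one, so $\rank C\ge2$.
Hence $a_1,a_2,a_3$ are collinear, and $a_i=a_{i+1}$ for some $i$.
For that $i$, \eqref{cycle} gives
\[
\bar\lambda_i\le N_{i,i+1}\bar\gamma_{i+1}+|N_{i,i+2}|\bar\gamma_{i+2}<-|\tau_i|\bar\gamma_i,
\]
contradicting \eqref{limit}.

So no equilibrium exists for large $s$.
By compactness of the unit sphere, the set of $\gamma\gg0$ for which \eqref{reduced} is solvable is relatively closed.
Its complement is therefore open and nonempty. \QED

\subsection*{Proof of Theorem~\ref{thm_stable}}

We begin with a lemma that is also used for Theorem~\ref{thm_diff}.
Let $Q$ be a symmetric positive definite $n\times n$ matrix, and let $f\in\R^n$ and $h\gg0$.
Define
\[
F(V)=f^\top V\beta+h^\top q-\frac12\tr(V^\top QV),\qquad Q_q=Q-\Diag(h_i/q_i).
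\]
Call $V$ \emph{critical} if $q\gg0$ and $\nabla F(V)=f\beta^\top-Q_qV=0$.
Call a pair $(p,s)$ \emph{feasible} if $p\gg0$ and $\left[\begin{smallmatrix}s&-f^\top\\-f&Q_p\end{smallmatrix}\right]\succeq0$.

\begin{lemma}\label{lem_key}
The function $F$ has the following properties.
\begin{enumerate}[\rm a).]
\item It attains its maximum, and every local maximizer is critical.
\item Let $V$ be critical with $Q_q\succeq0$.
Then $(q,f^\top V\beta)$ is the unique feasible pair that minimizes $h^\top p+s$.
Moreover, $F(V')\le F(V)$ for all $V'$, with equality only if $q'=q$.
This remains true if $V'$ has any number $m'$ of columns and $F(V')$ is formed with any unit vector $\beta'\in\R^{m'}$.
\item Suppose that $\rank[Q-D,f]<m$ for some diagonal $D$.
If $V$ is critical and $Q_q\not\succeq0$, the Hessian of $F$ at $V$ has a positive eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
(a).
We have $F(V)\to-\infty$ as $V\to\infty$, so a maximizer exists.
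If $v_i=0$ and $\xi$ is a unit vector, then for small $\epsilon>0$,
\[
F(V+\epsilon e_i\xi^\top)+F(V-\epsilon e_i\xi^\top)-2F(V)=2h_i\epsilon-Q_{ii}\epsilon^2>0.
\]
Local maximizers therefore have $q\gg0$, and $F$ is smooth there.

(b).
For all $p\gg0$ and all $V'$, expanding the squares shows that
\begin{equation}\label{identity}
2F(V')=h^\top p+2f^\top V'\beta'-\tr(V'^\top Q_pV')-\sum_i\frac{h_i}{p_i}(q_i'-p_i)^2 .
\end{equation}
If $(p,s)$ is feasible, then $s-2f^\top V'\beta'+\tr(V'^\top Q_pV')\ge0$, and so
\begin{equation}\label{weak}
2F(V')\le h^\top p+s-\sum_i\frac{h_i}{p_i}(q_i'-p_i)^2 .
\end{equation}
Put $y=V\beta$, so that $Q_qy=f$.
The pair $(q,f^\top y)$ is feasible, because its matrix equals $[-y,I]^\top Q_q[-y,I]$.
By \eqref{identity}, $2F(V)=h^\top q+f^\top y$.
Now \eqref{weak} with $V'=V$ gives the first claim, and \eqref{weak} with $(p,s)=(q,f^\top y)$ gives the rest.

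(c).
Write $Q_q=G+\Lambda$, where $G=Q-D$ and $\Lambda$ is diagonal.
Let $Z=\{i:\Lambda_{ii}=0\}$.
Let $t_i$ be the $i$-th row of $[G,f]$, and let $k<m$ be the dimension of the span of all the $t_i$.
Choose $Z_0\subseteq Z$ such that $(t_i)_{i\in Z_0}$ is a basis of the span of $(t_i)_{i\in Z}$.

Criticality says that
\[
\Lambda_{ii}v_i^\top=t_iY\quad\text{for all }i,\qquad\text{where}\quad Y=\begin{bmatrix}-V\\\beta^\top\end{bmatrix}.
\]
The map $t\mapsto tY$ vanishes on the $|Z_0|$ independent rows indexed by $Z_0$.
Hence the vectors $v_i$ with $i\notin Z$ span a space of dimension at most $k-|Z_0|$.
The vectors $v_i$ with $i\notin Z\setminus Z_0$ then span a space of dimension at most $k$, so some unit vector $\xi\in\R^m$ is orthogonal to all of them.

Take $u$ with $u^\top Q_qu<0$.
The rows of $Q_q$ and $G$ indexed by $Z$ agree.
By symmetry, each column of $Q_q$ indexed by $Z\setminus Z_0$ is thus a combination of the columns indexed by $Z_0$.
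After adding an element of $\ker Q_q$ to $u$, we may assume that $u$ vanishes on $Z\setminus Z_0$.

Now $u_iv_i^\top\xi=0$ for every $i$.
The row norms of $V+\epsilon u\xi^\top$ are therefore $q_i+O(\epsilon^2)$.
By \eqref{identity} with $p=q$, and by criticality,
\[
2F(V+\epsilon u\xi^\top)-2F(V)=-\epsilon^2u^\top Q_qu+O(\epsilon^4).\qedhere
\]
\end{proof}

We saw in the proof of Theorem~\ref{thm_exist} that $WB$ is positive definite.
Take $Q=WB$, $f=\alpha w$, and $h=W\gamma$, so that $F=P$ and $Q_q=WS(q)$.
For diagonal $D$, we have $Q-W(2I+\alpha D)=\alpha W(J+K-D)$.
The hypothesis of Lemma~\ref{lem_key}(c) thus follows from $m>\rho(K)$.

By the lemma, $P$ has maximizers, and they are exactly the critical points with $WS(q)\succeq0$.
They share one output profile $q^*$, which gives the unique solution of \eqref{program}.
They are equilibria because $P$ is a weighted potential.
This proves that the last three conditions in (i) are equivalent.

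In the coordinates $\sqrt{w_i}\,v_i$, system \eqref{dyn} is the gradient ascent flow of $P$.
On $\{q\gg0\}$, the function $P$ is real analytic and semialgebraic.
We use three known results on such flows.
\begin{itemize}
\item A local maximizer of a real analytic function is Lyapunov stable under gradient ascent \citep{absil}.
\item The gradient trajectories of a bounded $C^1$ semialgebraic function on a bounded open semialgebraic set have finite length \citep{kurdyka}.
\item If the Hessian at a critical point has a positive eigenvalue, the point has a neighborhood $O$ such that all points whose forward orbit stays in $O$ lie on a $C^1$ submanifold of positive codimension.
This is the center-stable manifold theorem \citep[Theorem~III.7]{shub}, applied to the time-one map.
\end{itemize}
By the first result, maximizers of $P$ are stable.
By the third and Lemma~\ref{lem_key}(c), no other equilibrium is.
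This completes (i).

\medskip
(ii).
It suffices to consider initial profiles in $\mathcal L=\{V:q\gg0,\ P(V)>-k\}$ for a fixed integer $k$.
This set is bounded, open, and forward invariant, and the vector field is bounded on it.
The divergence of the field is $\chi-nmb$, where $\chi(V)=(m-1)\sum_i\gamma_i/q_i$.
Since $m\ge2$, $\chi$ is integrable on $\mathcal L$.

Let $\varphi_t$ be the flow, $T(V)$ its maximal existence time, and $\mathcal L_t=\{V\in\mathcal L:T(V)>t\}$.
By Liouville's formula, the Jacobian determinant of $\varphi_t$ is
\[
j_t(V)=\exp\int_0^t\bigl(\chi(\varphi_sV)-nmb\bigr)\,ds\ \ge\ e^{-nmbt}.
\]
A change of variables gives
\begin{equation}\label{volume}
\int_{\mathcal L_t}\chi(\varphi_tV)\,dV\le e^{nmbt}\int_{\mathcal L}\chi\,dV,\qquad
\int_{\mathcal L_t}j_t(V)\,dV\le\operatorname{vol}(\mathcal L).
\end{equation}

By the first inequality and Tonelli's theorem, for almost every $V$ the function $t\mapsto\chi(\varphi_tV)$ is integrable on every bounded subinterval of $[0,T(V))$.
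If $T(V)<\infty$, the trajectory has bounded speed and so converges to a profile with some $q_i=0$.
Then $q_i(t)=O(T(V)-t)$, and $\chi(\varphi_tV)$ is not integrable on $[0,T(V))$.
Hence $T(V)=\infty$ almost everywhere.

Each such trajectory has finite length and so converges.
If its limit has some $q_i=0$, then $\chi(\varphi_tV)\to\infty$ and $j_t(V)\to\infty$.
By Fatou's lemma and the second inequality in \eqref{volume}, this happens only on a null set.
Otherwise the limit is a critical point.

Cover the critical points that do not maximize $P$ by countably many neighborhoods $O$ from the center-stable manifold theorem.
A trajectory converging to one of these points lies on one of the associated submanifolds at some integer time.
Each $\varphi_t$ is a diffeomorphism onto its image, so the initial points of such trajectories form a null set.
Almost every trajectory therefore converges to a maximizer of $P$.

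\medskip
(iii).
Fix a stable equilibrium $V^*$ and put $y=V^*\beta$, so that $S(q^*)y=\alpha\1$.
If $K$ is symmetric, so is $S(q^*)$.
Any stable equilibrium $V$ then satisfies
\[
\alpha x^\top=\alpha\1^\top V=y^\top S(q^*)V=\alpha(y^\top\1)\beta^\top.
\]
Welfare depends only on $x$ and $q$. \QED

\subsection*{Proof of Corollary~\ref{cor_uniform}}

Here $K=(1-\kappa)I+\kappa J$, so $\rho(K)=1$ and $W=I$.
Let $x'$ and $q'$ be the aggregate and outputs of $V'=(1+\kappa)V$.
Then
\[
P(V)=\frac{\bar c}{1+\kappa}\left[\frac{\alpha}{\bar c}\Bigl(\beta^\top x'-\frac{\|x'\|^2}{2}\Bigr)+\frac{\gamma^\top q'}{\bar c}-\frac{\|q'\|^2}{2}\right].
\]
The bracket is total surplus at the parameters $(\alpha/\bar c,\gamma/\bar c)$.
The claim follows from Theorem~\ref{thm_stable} and the description of the planner's optimum in Section~\ref{sec_model}. \QED

\subsection*{Proof of Proposition~\ref{prop_sharp}}

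Choose coordinates with $\beta=e_1$.
Group $1$ consists of firm $1$, and for $k=2,\dots,m$, group $k$ consists of two firms $k$ and $k'$.
For small $\eta\ge0$, define the $m\times m$ matrix
\[
C=\frac32J_m+\frac14\begin{bmatrix}0&0\\0&I_{m-1}-\frac{1+\eta}{m-1}J_{m-1}\end{bmatrix},
\]
and let $u=(1-m,1,\dots,1)^\top$.
At $\eta=0$, the matrix $C$ is positive semidefinite with kernel spanned by $u$.
For $\eta>0$, we have $u^\top Cu=-\eta(m-1)/4<0$.

Let $G_{ij}$ be the entry of $C$ indexed by the groups of firms $i$ and $j$.
Put
\[
d_i=2-G_{ii}\in[1/4,1],\qquad K=\Diag(d)+G-J,\qquad\gamma_i=\tfrac23(2+\alpha d_i).
\]
The matrix $K$ is symmetric and nonnegative, with unit diagonal.
Since $G-J\succeq0$ at $\eta=0$, it is positive definite for small $\eta$.
The first column of $G$ is $\frac32\1$, so $\rho(K)\le m$.

Introduce the constant vector $v_{1'}=-\frac23\beta$, with $q_{1'}=\frac23$.
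Let $y_k=v_k+v_{k'}$ and $p_k=v_k-v_{k'}$, and let $Y$ have rows $y_k^\top$.
Since $Ce_1=\frac32\1$, there is a constant $P_0$ such that
\begin{equation}\label{sharpP}
P_0-P(V)=\frac\alpha2\tr(Y^\top CY)+\sum_i\frac{2+\alpha d_i}{2}\Bigl(q_i-\frac23\Bigr)^2 .
\end{equation}

Let $V^0$ be the profile with $v_k=-v_{k'}=\frac23e_k$, so that $P(V^0)=P_0$.
Near $V^0$ all outputs are at most one, and hence
\[
(y_k^\top p_k)^2=(q_k^2-q_{k'}^2)^2\le8\bigl(q_k-\tfrac23\bigr)^2+8\bigl(q_{k'}-\tfrac23\bigr)^2.
\]
It follows that
\[
P_0-P(V)\ge\frac\alpha2\tr(Y^\top CY)+\frac18\sum_k(y_k^\top p_k)^2 .
\]
For $\eta=0$ and $p_k=\frac43e_k$, the right side is a positive definite quadratic form in $Y$.
Indeed, its first term vanishes only if $Y=u\xi^\top$ for some $\xi$, and its second term then vanishes only if $\xi=0$.
The form stays positive definite for small $\eta$ and nearby $p_k$.
Fix such an $\eta>0$.
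Then $V^0$ is a local maximizer of $P$ with $bq\ge\gamma$.
It is an equilibrium by Lemma~\ref{lem_eq}, and it is stable by the result of \citet{absil}.

Now take $v_k=\frac23e_1+\epsilon u_ke_2$ and $v_{k'}=-\frac23e_1$.
By \eqref{sharpP}, for small $\epsilon\ne0$,
\[
P(V)-P_0=-\frac\alpha2\epsilon^2u^\top Cu+O(\epsilon^4)>0.
\]
A global maximizer of $P$, which is also a stable equilibrium, therefore has $P>P_0$.
If all its outputs were $2/3$, then \eqref{eqcond} would give $GV=\1\beta^\top$, that is, $CY=0$.
But \eqref{sharpP} would then give $P=P_0$.
So the two stable equilibria have different outputs, and Theorem~\ref{thm_stable} forces $\rho(K)=m$. \QED

\subsection*{Proof of Theorem~\ref{thm_diff}}

Let $t_i=(1,\tilde u_i)\in\R^{\ell+1}$ and $Y=[\beta-x,\ -V^\top U]$.
Under \eqref{factor}, the equation in \eqref{eqcond} reads
\begin{equation}\label{factorFOC}
(2+\alpha d_i)(q_i-g_i)a_i=\alpha Yt_i,\qquad i=1,\dots,n.
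\end{equation}

(i).
Under \eqref{PD}, both sides of \eqref{factorFOC} vanish.
Also $bg\ge\gamma$, so the profile is an equilibrium.

Suppose that \eqref{PD} has a solution $V$ in some dimension.
Extend $\beta$ to an orthonormal basis $\beta,\xi_2,\xi_3,\dots$, and let $y=V(\beta+\sum_k\epsilon_k\xi_k)$ with independent uniform signs $\epsilon_k$.
Then $\1^\top y=1$, $U^\top y=0$, and $\E[y\circ y]=g\circ g$.
This gives \eqref{hull}.

Conversely, let $g\circ g=\sum_{k=1}^{m'}\pi_k\,y^k\circ y^k$ be a convex combination as in \eqref{hull}.
The matrix $V'$ with columns $\sqrt{\pi_k}\,y^k$ satisfies \eqref{PD} in dimension $m'$, for the unit vector $\beta'=(\sqrt{\pi_k})_k$.
Apply Lemma~\ref{lem_key} with $Q=I+J+UU^\top$, $f=\1$, and $h=g$.
Then
\[
2F(V)=1+\|g\|^2-\|x-\beta\|^2-\tr(V^\top UU^\top V)-\|q-g\|^2,
\]
and $\rank[Q-I,f]\le\ell+1<m$.
By parts (a) and (c), a maximizer $V$ in dimension $m$ is critical with $Q_q\succeq0$.
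By part (b), $2F(V)\ge2F(V')=1+\|g\|^2$.
Hence $V$ satisfies \eqref{PD}.

\medskip
(ii).
We may assume that $n>\ell+1$.
Given an equilibrium, let $Z=\{i:q_i=g_i\}$.
By \eqref{factorFOC}, $Yt_i=0$ for $i\in Z$, while $a_i$ lies in the range of $Y$ for $i\notin Z$.
If $|Z|\le\ell$, then $\rank Y\le\ell+1-|Z|$, and so $\rank V\le\ell+1$.
If $|Z|\ge\ell+1$, then $Y=0$, and \eqref{factorFOC} gives \eqref{PD}.

\medskip
(iii).
Now $K$ is symmetric, $\rho(K)\le\ell+1<m$, and $S(g)=\alpha(J+UU^\top)\succeq0$.
By Theorem~\ref{thm_stable}, every profile $V^*$ satisfying \eqref{PD} is stable, and $q^*=g$.
Any stable equilibrium $V$ then satisfies $(J+UU^\top)(V-V^*)=0$.
This implies $\1^\top(V-V^*)=0$ and $U^\top(V-V^*)=0$, so $V$ satisfies \eqref{PD}. \QED

\subsection*{Proof of Proposition~\ref{prop_large}}

Let $y=T(T^\top T)^{-1}e_1$, and let $X=I-T(T^\top T)^{-1}T^\top$.
The matrix $X$ is an orthogonal projection with $X_{ii}\ge2/3$.
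Hence $\sum_{j\ne i}X_{ij}^2=X_{ii}(1-X_{ii})\le2/9$.
Since $y_i^2\le1/2$, the map
\[
\lambda\longmapsto\Bigl(X_{ii}^{-2}\Bigl(1-y_i^2-\sum_{j\ne i}X_{ij}^2\lambda_j\Bigr)\Bigr)_{i=1}^n
\]
sends $[0,9/4]^n$ into itself.
By Brouwer's theorem it has a fixed point $\lambda$.

The matrix $[\,y,\ X\Diag(\sqrt{\lambda_j})\,]$ then has rows of unit length.
Multiply it on the left by $\Diag(g)$.
Because $T^\top y=e_1$ and $T^\top X=0$, the result satisfies \eqref{PD} in dimension $n+1$ with $\beta=e_1$.
As shown in the preceding proof, this implies \eqref{hull}. \QED

\subsection*{Proof of Theorem~\ref{thm_welfare}}

(i).
Under \eqref{PD},
\[
\Omega=\frac\alpha2+\sum_i\frac{3+2\alpha d_i}{2(2+\alpha d_i)^2}\,\gamma_i^2.
\]
Subtracting this from \eqref{mono} gives
\begin{equation}\label{gap}
\frac8\alpha(\Omega^\ddagger-\Omega)=\sum_i\frac{d_i(4+3\alpha d_i)}{(2+\alpha d_i)^2}\gamma_i^2-1-\frac{3\delta^2}{1+n\alpha}.
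\end{equation}

\medskip
(ii).
In a mixed equilibrium, $(bq_i-\gamma_i)a_i=\alpha\E z_i$ almost surely, as in the proof of Lemma~\ref{lem_eq}.
Take the inner product with $v_i$, which is independent of $z_i$.
Taking expectations and summing over $i$, we get
\[
\E\bigl[\alpha\beta^\top x+\gamma^\top q\bigr]=\E\tr(V^\top BV)\ge\E\Bigl[\alpha\|x\|^2+\sum_i(2+\alpha d_i)q_i^2\Bigr].
\]
Adding half the difference between the two ends to $\E\,\Omega$ yields
\[
\E\,\Omega\le\E\Bigl[\alpha\Bigl(\frac32\beta^\top x-\|x\|^2\Bigr)+\sum_i\Bigl(\frac32\gamma_iq_i-\frac{3+\alpha d_i}{2}q_i^2\Bigr)\Bigr]
\le\frac{9\alpha}{16}+\frac98\sum_i\frac{\gamma_i^2}{3+\alpha d_i}.
\]
By \eqref{mono},
\[
\Omega^\ddagger-\E\,\Omega\ge\frac{3\alpha}{16}\Bigl(\sum_i\frac{2d_i\gamma_i^2}{3+\alpha d_i}-1-\frac{2\delta^2}{1+n\alpha}\Bigr),
\]
which is positive under \eqref{allcond}. \QED

\subsection*{Proof of Proposition~\ref{prop_base}}

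An equilibrium of rank at least two has $x=\beta$ and $q=\gamma/c$, by Theorem~\ref{thm_diff}(ii) with $\ell=0$.
In an equilibrium of rank one, put $\zeta=1-\sigma^\top q$.
Then \eqref{factorFOC} gives $cq=\gamma+\alpha\zeta\sigma$, and hence $\sigma^\top\gamma=c-(c+n\alpha)\zeta$.

Substitute these relations into $2\Omega=\alpha+\|\gamma\|^2-\alpha\zeta^2-\|\gamma-q\|^2$.
In both cases,
\[
\Omega=\frac\alpha2+\frac{(3+2\alpha)\|\gamma\|^2+\alpha\psi(\zeta)}{2c^2}.
\]
Thus $\frac8\alpha(\Omega^\ddagger-\Omega)$ equals the right side of \eqref{gap} at $d=\1$, less $4\psi(\zeta)/c^2$. \QED

\begin{thebibliography}{99}

\bibitem[Absil and Kurdyka(2006)]{absil}
Absil, P.-A., and K. Kurdyka (2006). On the stable equilibrium points of gradient systems. \emph{Systems \& Control Letters} 55, 573--577.

\bibitem[Bayer et~al.(2021)]{bayer}
Bayer, P., G. Kozics, and N.~G. Sz\H{o}ke (2021). Best-response dynamics in directed network games. arXiv:2101.03863.

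\bibitem[Boumal et~al.(2016)]{boumal}
Boumal, N., V. Voroninski, and A.~S. Bandeira (2016). The non-convex Burer--Monteiro approach works on smooth semidefinite programs. arXiv:1606.04970.

\bibitem[Bramoull\'e et~al.(2014)]{bramoulle}
Bramoull\'e, Y., R. Kranton, and M. D'Amours (2014). Strategic interaction and networks. \emph{American Economic Review} 104, 898--930.

\bibitem[Burer and Monteiro(2003)]{burer}
Burer, S., and R.~D.~C. Monteiro (2003). A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization. \emph{Mathematical Programming} 95, 329--357.

\bibitem[Ederer and Pellegrino(2025)]{ederer}
Ederer, F., and B. Pellegrino (2025). A tale of two networks: Common ownership and product market rivalry. \emph{Review of Economic Studies}.

\bibitem[Gopalakrishnan et~al.(2014)]{gopalakrishnan}
Gopalakrishnan, R., J.~R. Marden, and A. Wierman (2014). Potential games are necessary to ensure pure Nash equilibria in cost sharing games. \emph{Mathematics of Operations Research} 39, 1252--1296.

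\bibitem[Kleer and Sch\"afer(2020)]{kleer}
Kleer, P., and G. Sch\"afer (2020). Topological price of anarchy bounds for clustering games on networks. arXiv:2011.09717.

\bibitem[Kurdyka(1998)]{kurdyka}
Kurdyka, K. (1998). On gradients of functions definable in o-minimal structures. \emph{Annales de l'Institut Fourier} 48, 769--783.

\bibitem[Miyashita(2026)]{miyashita}
Miyashita, M. (2026). Characteristics design: A hedonic approach to optimal product differentiation. arXiv:2601.21573.

\bibitem[Monderer and Shapley(1996)]{monderer}
Monderer, D., and L.~S. Shapley (1996). Potential games. \emph{Games and Economic Behavior} 14, 124--143.

\bibitem[O'Carroll et~al.(2022)]{ocarroll}
O'Carroll, L., V. Srinivas, and A. Vijayaraghavan (2022). The Burer--Monteiro SDP method can fail even above the Barvinok--Pataki bound. arXiv:2211.12389.

\bibitem[Panageas and Piliouras(2017)]{panageas}
Panageas, I., and G. Piliouras (2017). Gradient descent only converges to minimizers: Non-isolated critical points and invariant regions. \emph{Innovations in Theoretical Computer Science}.

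\bibitem[Pellegrino(2025)]{pellegrino}
Pellegrino, B. (2025). Product differentiation and oligopoly: A network approach. \emph{American Economic Review} 115.

\bibitem[Rodrigues(2026)]{rodrigues}
Rodrigues, A. (2026). Endogenous product design: A linear demand approach. arXiv:2602.02833.

\bibitem[Saunderson et~al.(2012)]{saunderson}
Saunderson, J., V. Chandrasekaran, P.~A. Parrilo, and A.~S. Willsky (2012). Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting. arXiv:1204.1220.

\bibitem[Shub(1987)]{shub}
Shub, M. (1987). \emph{Global Stability of Dynamical Systems}. Springer.

\bibitem[Voelkening(2025)]{voelkening}
Voelkening, D. (2025). Working paper, as described in Miyashita (2026).

\end{thebibliography}

\end{document}
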